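# Sharp approximation ratios for adaptive submodular ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navidi, Kambadur and Nagarajan gave an $O(\log(1/\epsilon)+\log m)$-approximation for adaptive submodular ranking with $m$ scenarios. For every fixed $\delta>0$, we obtain the ratio $(2+\delta)\ln(1/\epsilon)+\delta\ln m+O_\delta(1)$ in polynomial time. Both logarithmic terms are optimal under complexity assumptions stated below. In quasi-polynomial time we obtain $O(\log(1/\epsilon)+\log m/\log\log m)$. The method gives the optimal ratio $(1+\delta)\ln m+O_\delta(1)$ for optimal decision trees with arbitrary costs and priors. We also show that uniform decision tree has no constant-factor approximation unless P = NP.

## 1. Problem and results

An instance of *adaptive submodular ranking* (ASR) has a set $U$ of $n$ elements with costs $c_e\ge1$, and $m$ scenarios. Scenario $i$ has a probability $p_i>0$, a feedback function $r_i$ on $U$, and a monotone submodular function $f_i:2^U\to[0,1]$ with $f_i(\emptyset)=0$ and $f_i(U)=1$. A set $S$ *covers* $i$ if $f_i(S)=1$.

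An unknown scenario $i$ is drawn from $p$. A policy selects elements one at a time, observes $r_i(e)$ after selecting $e$, and pays until $i$ is covered. OPT is the least expected cost.

Write $f_i(e\mid S)=f_i(S\cup\{e\})-f_i(S)$, and let $\epsilon$ be the least positive such marginal. We use only the consequence that no $f_i$ takes a value in $(1-\epsilon,1)$. The functions are given by value oracles, and all numbers are rationals of polynomial length. We assume $\epsilon$ is known; otherwise, try each value of $\lceil\log_2(1/\epsilon)\rceil$ and keep the cheapest policy.

### Previous results

To my knowledge, the best previous bounds are the following.

* **General ASR.** The ratio is $O(\log(1/\epsilon)+\log m)$ [NKN]. That proof gives $300(1+\ln(1/\epsilon)+\log_2m)$. Without feedback, $4(1+\ln(1/\epsilon))$ is known [ACN].
* **Optimal decision tree (ODT).** Here the goal is to identify $i$. The best general ratio is $8(1+\ln m)$ [ZN]. Smaller leading constants were known for uniform priors [AH, ACN] and, in terms of the least probability, for unit costs [EKM]. The ratio $(1-\delta)\ln m$ is NP-hard [CPRAM, DS].
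* **Decision region determination.** Here one must certify that $i$ lies in one of several given, possibly overlapping, regions. The ratio is $O(\log m+\min(d,r\log d))$, where regions have size at most $d$ and each scenario lies in at most $r$ regions [NKN].
* **Uniform decision tree (UDT).** This is ODT with a uniform prior, unit costs and binary tests. Greedy has ratio $O(\log m/\log\log m)$, and a constant ratio is attainable in subexponential time [LLM]. The best hardness factor was $4-\delta$ [CPRAM]. The existence of a polynomial-time constant approximation was open [CGMT]; see also [Sz].

### New results

**Theorem 1.** For every $\delta>0$ there is a constant $A_\delta$ such that, for every integer $K\ge2$, ASR has a deterministic algorithm with running time $(nm)^K\cdot\mathrm{poly}$ and ratio
$$(2+\delta)\ln(1/\epsilon)+A_\delta(1+\log_Km).$$
In particular, the following ratios are attainable:

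1. $(2+\delta)\ln(1/\epsilon)+\delta\ln m+O_\delta(1)$, in polynomial time;
2. $O(\log(1/\epsilon)+\log m/\log\log m)$, in time $(nm)^{O(\log m)}\cdot\mathrm{poly}$;
3. $O(\log(1/\epsilon)+1/a)$, in time $(nm)^{O(m^a)}\cdot\mathrm{poly}$, for $0<a\le1$.

Call coverage *observable* if there is an explicit list of families $(f_i^D)_{i\in[m]}$, indexed by $D$, with these properties:

* each $f_i^D:2^U\to[0,1]$ is monotone submodular and takes no value in $(1-\epsilon,1)$;
* $S$ covers $i$ exactly when $f_i^D(S)=1$ for some $D$;
* if $r_i$ and $r_j$ agree on $S$, then $f_i^D(S)=1$ if and only if $f_j^D(S)=1$.

**Theorem 2.** With the running time of Theorem 1:

**(a)** Observable coverage has ratio $(1+\delta)\ln(1/\epsilon)+A_\delta(1+\log_Km)$. Consequently, ODT, equivalence class determination and decision region determination have polynomial-time ratio $(1+\delta)\ln m+O_\delta(1)$.

**(b)** If $f_i(S)=\min(1,\sum_{e\in S}a_{ie})$ with $a_{ie}\ge0$, the ratio is $O(1+\log_Km)$, independently of $\epsilon$.

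Part (a) matches the NP-hardness threshold and removes the dependence on $d$ and $r$. Part (b) removes the logarithm of the target from the bounds of [NKN] for adaptive multiple-intents re-ranking and stochastic knapsack cover.

We use two hypotheses for lower bounds.

* **Scheduling hypothesis.** For every $\delta>0$, the gap version of $1|\mathrm{prec}|\sum w_jC_j$ with gap $2-\delta$ is NP-hard. Bansal and Khot [BK] proved this from a variant of the Unique Games Conjecture.
* **Clique hypothesis.** There is no constant $c$ such that, for every fixed $k$, $k$-Clique on $N$ vertices has a bounded-error randomized algorithm with running time $O_k(N^c)$. This is the form of $\mathrm{FPT}\ne\mathrm{W}[1]$ that allows randomization and a separate algorithm for each $k$.

**Theorem 3.** The following statements concern polynomial-time algorithms.

**(a)** Under the scheduling hypothesis and $\mathrm P\ne\mathrm{NP}$, ASR has no ratio $(2-\delta)\ln(1/\epsilon)+C(1+\ln m)$ for any constants $\delta,C>0$.

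**(b)** Under the clique hypothesis, ASR has no ratio $o(\log m)$, even for $\epsilon=1$ and a uniform prior.

**(c)** Under the clique hypothesis, UDT has no ratio $o(\log m/\log\log m)$. Thus greedy is optimal up to a constant factor.

**(d)** Unless $\mathrm P=\mathrm{NP}$, neither UDT nor ASR with $\epsilon=1$ has a constant ratio.

By (b), item 2 of Theorem 1 cannot be achieved in polynomial time under the clique hypothesis. Our algorithms are not practical: the exponent in item 1 is doubly exponential in $O(\delta^{-1}\log\delta^{-1})$. We do not treat the routing extension of [NKN].

## 2. A reduction to non-adaptive planning

In this section, covering may be any monotone, efficiently testable condition that holds for $U$ and fails for $\emptyset$.

For a sequence $\sigma$ of elements, let $C_\sigma(i)$ be the cost of its shortest prefix covering $i$. If there is no such prefix, let $C_\sigma(i)=c(\sigma)$. For $V\subseteq[m]$ and $T>0$, define
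$$B_T(V)=\min_{\pi,W}\Big\{\sum_{i\in W}p_iC_\pi(i)+T\,p(V\setminus W)\Big\}.$$
The minimum is over sequences $\pi$ of cost at most $T$ and sets $W\subseteq V$ whose members are all covered by $\pi$ and give identical feedback on $\pi$.

A *$(\rho,\gamma,\eta)$-planner* is a polynomial-time algorithm that, given $V$ and $T$, returns a sequence $\sigma$ satisfying
$$\Psi(\sigma):=\frac1\rho\sum_{i\in V}p_iC_\sigma(i)+\gamma T\,p\{i\in V:\sigma\text{ does not cover }i\}\ \le\ B_T(V)+\eta T\,p(V).$$

**Theorem 4.** For all $\theta,\gamma\in(0,1/4]$ there are $\eta>0$ and $A$, depending only on $\theta$ and $\gamma$, such that any $(\rho,\gamma,\eta)$-planner yields an adaptive algorithm with running time $(nm)^K\cdot\mathrm{poly}$ and ratio
$$(1+4\theta)\rho+A(1+\log_Km).$$

The analyses in [GNR, NKN] follow a single majority path in the optimal tree. We follow up to $K$ paths and guess where they branch.

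### 2.1 Probes

Fix a set $H$ of scenarios and a horizon $T$. Call a subset of $H$ *small* if its size is at most $|H|/K$, and *large* otherwise.

A *skeleton* is a decision tree with fewer than $K$ internal nodes in which every root-to-leaf path costs at most $T$. Its leaves partition $H$, and we identify each leaf with its set of scenarios. Skeletons can be enumerated in time $(nm)^K\cdot\mathrm{poly}$ by repeatedly choosing a leaf and an element.

A *probe* is a skeleton together with a set $S_V$ of cost at most $T$ for each leaf $V$. To execute it, follow the skeleton and then select $S_V$. This costs at most $2T$.

The probe *catches* $i\in V$ if $V$ is small, or if $\{j\in V:r_j(e)=r_i(e)\}$ is small for some $e\in S_V$. If the true scenario is caught, at most $|H|/K$ members of $H$ remain consistent with the feedback.

Let $C_i^*$ be the cost of scenario $i$ in a fixed optimal tree.

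**Lemma 5.** There is a probe, with caught set $F$, whose leaves satisfy
$$\sum_VB_T(V)\le\sum_{i\in H}p_i\min(C_i^*,T)+T\,p(F).$$

*Proof.* Truncate the optimal tree just before any selection that would take the cost above $T$. Add a leaf for every missing feedback branch. Process pairs $(v,V)$, starting from $(\text{root},H)$, as follows.

If $V$ is small or $v$ is a leaf, make $V$ a leaf of the skeleton. Let $\pi_V$ be the sequence selected on the way to $v$, and let $S_V$ be its set of elements.

Otherwise, partition $V$ by the feedback of the element $e$ at $v$.

* If at least two classes are large, add $e$ to the skeleton. Process each class with the corresponding child of $v$.
* If at most one class is large, move $v$ to the child corresponding to a largest class. Keep $V$ unchanged.

There are fewer than $K$ large leaves, and every internal skeleton node has at least two large children. So there are fewer than $K$ internal nodes. The cost bounds hold because all elements come from paths of the truncated tree.

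Suppose $i$ lies in the leaf $V$ and is not caught. Then $V$ is large, so $\pi_V$ ends at a leaf of the truncated tree. At every step of the second kind on this path, the class of $i$ contains its large class in $V$, and is therefore the class that was followed. Thus $i$ follows $\pi_V$ in the optimal tree.

In the definition of $B_T(V)$, take $\pi=\pi_V$ and $W=\{i\in V\setminus F:C_i^*\le T\}$. Summing over $V$ proves the lemma. ∎

### 2.2 The algorithm

Set
$$b=\lceil\log_2(3/(\theta\gamma))\rceil,\qquad L=\lceil(b+2)/\theta\rceil,\qquad \eta=2^{-L-b}.$$
We build one policy for each shift $s\in\{0,\dots,L-1\}$ and return the cheapest.

The policy keeps a state $H$, initially $[m]$. Stage $j=0,1,\dots$ has horizon $T_j=2^{s+jL}$. In the first stage $j^*$ with $T_{j^*}\ge c(U)$, it selects all elements. Each earlier stage has two steps.

1. **Explore.** For each skeleton, choose the sets $S_V$ so that the caught probability is at least half the maximum. This is budgeted maximum coverage in each leaf, which has a polynomial-time $(1-1/e)$-approximation [KMN]. If a resulting probe catches probability at least $\eta p(H)/2$, execute it, restrict $H$ to the scenarios consistent with its feedback, and repeat this step.
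2. **Cover.** Run the planner on every leaf of every skeleton. Execute the skeleton that minimizes the sum of $\Psi$ over its leaves. At the leaf $V$ that is reached, execute the planner's sequence. The new state consists of the members of $V$ that this sequence does not cover.

Previously selected elements are skipped, since their feedback is known. The true scenario stays in $H$ until it is covered, so the policy is feasible.

Every executed probe splits $H$ into proper subsets. Hence each stage has at most $2m$ states. There are $O(1+\log c(U))$ stages, which gives the running time.

### 2.3 Proof of Theorem 4

Call a scenario *active* in stage $j$ if no earlier planner sequence on its path covers it. Let $a_j$ be the probability of the active scenarios. Let $X_j$ be the sum of $\Psi$ over all planner sequences executed in stage $j$. Put
$$X=\sum_{j<j^*}X_j,\qquad Y=\sum_{j\le j^*}T_ja_j.$$

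In stage $j$, a probe contributes at most $2T_jp(H)$ to the expected cost. This is at most $4T_j/\eta$ times its caught probability. Each scenario is caught at most $\log_Km$ times. The skeletons in the covering step contribute at most $T_ja_j$, and the planner sequences at most $\rho X_j$. Including the last stage,
$$\mathrm{ALG}\le\rho X+(1+4\eta^{-1}\log_Km)\,Y.\tag{1}$$

The definition of $\Psi$ gives $\gamma T_ja_{j+1}\le X_j$. Since $\mathrm{OPT}\ge1$,
$$Y\le2^L(\mathrm{OPT}+X/\gamma).\tag{2}$$

When exploration stops, every probe catches probability less than $\eta p(H)$. Lemma 5 and the planner guarantee therefore give
$$X_j\le\sum_{i\text{ active in stage }j}p_i\min(C_i^*,T_j)+2\eta T_ja_j.$$
Define $\phi_s(C)=\sum_{j\ge0:\,\eta T_j<C}\min(C,T_j)$. Each term omitted from this sum is at most $\eta T_j$, so
$$X\le\sum_ip_i\phi_s(C_i^*)+3\eta Y.\tag{3}$$

As $s$ and $j$ vary, each of $1,2,4,\dots$ occurs exactly once as a horizon. Those below $C$ sum to at most $2C$, and at most $L+b$ lie in $[C,C/\eta)$. Hence
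$$\frac1L\sum_s\phi_s(C)\le\frac{L+b+2}{L}\,C\le(1+\theta)C.$$
So for some shift, the sum in (3) is at most $(1+\theta)\mathrm{OPT}$. By (2) and the choice of $b$, we have $3\eta Y\le\theta(\mathrm{OPT}+X)$. For that shift,
$$X\le\frac{1+2\theta}{1-\theta}\,\mathrm{OPT}\le(1+4\theta)\mathrm{OPT},\qquad Y\le\frac{3\cdot2^L}{\gamma}\,\mathrm{OPT}.$$
Substituting in (1) proves the theorem with $A=12\cdot2^L/(\gamma\eta)$. ∎

## 3. Three planners

We use a standard estimate [W, AG]. If $1\ge z_0\ge\dots\ge z_t\ge0$ and $z_{t-1}\ge\tau>0$, then
$$\sum_{l=1}^t\frac{z_{l-1}-z_l}{z_{l-1}}\le1+\ln(1/\tau).\tag{4}$$
Indeed, the last term is at most 1, and each other term is at most $\ln(z_{l-1}/z_l)$.

Throughout this section, rescale so that $p(V)=1$, and let $(\pi,W)$ attain $B=B_T(V)$.

### 3.1 General submodular functions

This planner combines random threshold rounding from scheduling [SS], Wolsey's greedy analysis [W], and the round-or-cut use of the ellipsoid method [CFLP].

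**Lemma 6.** Let $J=\lceil3/\eta\rceil$ and $0<\gamma\le1/4$. ASR has a $(\rho,\gamma,\eta)$-planner with
$$\rho=\frac{2(1+\ln(J/\epsilon))}{1-2\gamma}.$$

*Proof.* **Relaxation.** Use variables $x_{el}\in[0,1]$ for $e\in U$ and $l\in[J]$, and $0=y_{i0}\le y_{i1}\le\dots\le y_{iJ}\le1$ for $i\in V$. For all $i\in V$, $j\in[J]$ and $S\subseteq U$, require
$$\sum_e\sum_{l\le j}c_ex_{el}\le jT/J,\tag{5}$$
$$\sum_e\sum_{l\le j}x_{el}f_i(e\mid S)\ge y_{ij}(1-f_i(S)).\tag{6}$$
The objective is
$$Z=\frac TJ\sum_{i\in V}p_i\sum_{j=0}^{J-1}(1-y_{ij}).$$

Set $x_{el}=1$ when $\pi$ completes $e$ in the interval $((l-1)T/J,\,lT/J]$. Set $y_{ij}=1$ when $i\in W$ and $C_\pi(i)\le jT/J$, and set all other variables to zero. By submodularity this point is feasible, and it has $Z\le B+T/J$.

**Rounding.** Given a feasible point and $\alpha\in(0,1]$, define
$$V_\alpha=\{i:y_{iJ}\ge\alpha\},\qquad d_i=|\{0\le j<J:y_{ij}<\alpha\}|,\qquad Z_\alpha=\frac TJ\Big(1+\sum_{i\in V}p_id_i\Big).$$
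Then $y_{i,d_i}\ge\alpha$ for $i\in V_\alpha$, and $d_i=J$ for $i\notin V_\alpha$. Also
$$\int_0^1Z_\alpha\,d\alpha=Z+T/J.$$

For $M\subseteq U\times[J]$, let $M_j=\{e:(e,l)\in M\text{ for some }l\le j\}$. Define prices and a deficit by
$$w(e,l)=c_e\big(1/J+p\{i:d_i\ge l\}\big),\qquad \Delta(M)=\sum_{i\in V_\alpha}p_i\big(1-f_i(M_{d_i})\big).$$
Constraint (5) gives $\sum_{e,l}x_{el}w(e,l)\le Z_\alpha$. Constraint (6), applied with $j=d_i$ and $S=M_{d_i}$, gives
$$\sum_{e,l}x_{el}\big(\Delta(M)-\Delta(M\cup\{(e,l)\})\big)\ge\alpha\Delta(M).$$
So some pair decreases the deficit by at least $\alpha\Delta(M)/Z_\alpha$ per unit of price.

Start from $M=\emptyset$, and add a pair with the best such ratio while $\Delta(M)>\epsilon/J$. There are at most $nJ$ steps. By (4), the final set satisfies
$$w(M)\le(1+\ln(J/\epsilon))\,Z_\alpha/\alpha.$$
Let $\sigma_\alpha$ list $M_1$, then $M_2\setminus M_1$, and so on.

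Call $i\in V_\alpha$ *late* if $M_{d_i}$ does not cover it. Each late scenario contributes at least $\epsilon p_i$ to the deficit, so the late scenarios have probability at most $1/J$. They pay at most $c(M_J)$, and every other scenario pays at most $c(M_{d_i})$. Therefore $\sum_ip_iC_{\sigma_\alpha}(i)\le w(M)$.

The uncovered probability is at most $1/J+p(V\setminus V_\alpha)\le Z_\alpha/T$. It follows that
$$\Psi(\sigma_\alpha)\le\Big(\frac{1-2\gamma}{2\alpha}+\gamma\Big)Z_\alpha\le\frac{Z_\alpha}{2\alpha}.$$
Averaging with density $2\alpha$ shows that some $\alpha$ has $\Psi(\sigma_\alpha)\le Z+T/J$. It suffices to try $\alpha=1$ and the positive values $y_{ij}$.

**Running time.** The rounding uses only polynomially many instances of (6), and each can be checked when it is used. For each $\zeta\in\{T/J,2T/J,\dots,T\}$, run the ellipsoid method on the relaxation with the extra constraint $Z\le\zeta$. At each queried point, check all constraints other than (6), and then attempt the rounding. This produces either a violated constraint or a sequence with $\Psi\le\zeta+T/J$.

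If it always receives a violated constraint, the ellipsoid method certifies emptiness in polynomial time [GLS]. Thus every feasible $\zeta$ produces a sequence. Some feasible $\zeta$ is at most $B+2T/J$, so the best sequence found has $\Psi\le B+3T/J\le B+\eta T$. ∎

**Proof of Theorem 1.** Choose $\theta=\gamma$ small enough that $2(1+4\theta)/(1-2\gamma)\le2+\delta$. Apply Theorem 4 and Lemma 6, noting that $J$ depends only on $\delta$. For the three special cases, take $K\ge2$ to be about $e^{A_\delta/\delta}$, $\log m$ and $m^a$, respectively. ∎

### 3.2 Observable coverage

**Lemma 7.** For $0<\theta<1$, observable coverage has a $(\rho,\theta^2,0)$-planner with $\rho=(1+\ln(1/\epsilon))/(1-\theta)^2$.

*Proof.* For each $D$, run the greedy rule of [AG] on the functions $f_i=f_i^D$. That is, given the current set $S$, let $R=\{i\in V:f_i(S)<1\}$ and add an element $e\notin S$ maximizing $g(e)/c_e$, where
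$$g(e)=\sum_{i\in R}p_i\frac{f_i(e\mid S)}{1-f_i(S)}.$$
Among all prefixes of all these sequences, return one minimizing $\Psi$.

If $W=\emptyset$, the empty prefix has $\Psi\le T=B$. Otherwise, observability implies that all members of $W$ are first covered by the same prefix $P$ of $\pi$, and through a common $D$. Consider the run for this $D$. Since $c(P)\le T$,
$$c(P)\le B,\qquad T\,p(V\setminus W)\le B.$$

While $\theta p(R)>p(V\setminus W)$, submodularity gives
$$\sum_{e\in P}g(e)\ge p(R\cap W)\ge(1-\theta)p(R).$$
So the chosen element satisfies $c_e\,p(R)\le B\,g(e)/(1-\theta)$.

Stop at the first prefix with $\theta p(R)\le p(V\setminus W)$. Applying (4) to each scenario shows that the gains $g(e)$ of the chosen elements sum to at most $1+\ln(1/\epsilon)$. The first term of $\Psi$ is therefore at most $(1-\theta)B$. The second is at most $\theta^2Tp(R)\le\theta B$. ∎

**Proof of Theorem 2(a).** Apply Theorem 4 and Lemma 7 with $\theta$ small and $\gamma=\theta^2$.

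For a decision region $D\subsetneq[m]$, let $f_i^D(S)$ be the fraction of scenarios outside $D$ whose feedback differs from that of $i$ somewhere on $S$. This defines observable coverage with $\epsilon=1/m$. Equivalence class determination is the case of disjoint regions, and ODT is the case of singletons. Take $K$ to be a large constant and rescale $\delta$. ∎

### 3.3 Truncated additive functions

**Proof of Theorem 2(b).** By Theorem 4, it suffices to give a planner with $\gamma=1/4$ and with $\rho$ depending only on $\eta$. The rounding follows [BGK].

Set $\lambda=\lceil8/\eta\rceil$ and $\rho=4(\lambda+1)/\eta$. Discard elements costing more than $T$. Use constraints (5) and (6) with $J=1$, writing the variables as $x_e$ and $y_i$. Use the objective $Z=T\sum_ip_i(1-y_i)$, whose minimum is at most $B$.

Let $P\in[n,2n]$ be prime. Select each $e$ with probability $\min(1,\lambda x_e)$, rounded up to a multiple of $1/P$. Make the choices pairwise independent by using a random affine function over $\mathbb F_P$. The expected cost is at most $(\lambda+1)T$, and the set $S=\{e:x_e\ge1/\lambda\}$ is always selected.

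Suppose $y_i\ge1/2$ and $f_i(S)<1$. Scenario $i$ is covered whenever
$$\xi=\sum_{e\text{ selected}}\frac{f_i(e\mid S)}{1-f_i(S)}\ge1.$$
Each summand lies in $[0,1]$, so $\operatorname{Var}\xi\le\mathbb E\xi$. Constraint (6) gives $\mathbb E\xi\ge\lambda/2$. By Chebyshev's inequality, $\Pr[\xi<1]\le8/\lambda$.

The scenarios with $y_i<1/2$ have probability at most $2Z/T$. Hence
$$\mathbb E\Psi\le\frac{(\lambda+1)T}{\rho}+\frac Z2+\frac{2T}{\lambda}\le\frac{Z+\eta T}{2}.$$
Enumerate the $P^2$ outcomes and keep the best. The argument uses (6) only for the set $S$. So the ellipsoid procedure of Lemma 6, on a grid of step at most $\eta T$, finds a sequence with $\Psi\le B/2+\eta T$. ∎

## 4. The coefficient 2

**Proof of Theorem 3(a).** Fix a small $\xi>0$. From one SAT formula, construct two gap instances:

* a scheduling instance with $t$ jobs and gap $2-\xi$;
* a set cover instance with $N$ points and gap $(1-\xi)\ln N$ [DS].

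Pad the formula before the second reduction so that $N\ge t^{1/\xi}$.

Give each job of positive length $\ell_j$ its own copy of the set system, in which every set is an element of cost $\ell_j$. Let $f_j$ be the covered fraction of the points in the copies belonging to $j$ and its predecessors. Jobs with no such points contribute nothing and are dropped. Each job of positive weight is a scenario, with probability proportional to its weight. All feedback is constant.

Up to the normalization of weights, OPT equals the minimum cover size times the optimal schedule value. For the upper bound, select minimum covers in the order of an optimal schedule. For the lower bound, take any ordering of the elements and schedule the jobs in the order in which their functions reach 1, breaking ties consistently with precedence. When $f_j$ reaches 1, the copies of all jobs scheduled up to $j$ have been covered.

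The resulting gap is $(2-\xi)(1-\xi)\ln N$. On the other hand, $\ln(1/\epsilon)\le(1+\xi)\ln N$ and $\ln m\le\xi\ln N$. For small $\xi$ and large $N$, the claimed ratio is below the gap. ∎

## 5. The dependence on the number of scenarios

All ASR instances in this section have designated *key elements*. A key element names a guess for a hidden value. If the guess is right, the element covers the scenario and reports this; otherwise it returns $\perp$. No other element contributes to coverage, so $\epsilon=1$.

A *budget-$R$ policy* is deterministic, never repeats an element, and spends at most $R$ on every path. Its *transcript* is its list of elements and answers.

For parts (b) and (c), fix $k\ge3$ and a graph $G$ on vertex set $[N]$ with at least one edge. Put $s=\binom k2$, and assume $N$ is sufficiently large in terms of $k$.

### 5.1 Tools

An *item* is a tuple $(a,b,u,v)$ with $1\le a<b\le k$ and $uv\in E(G)$. An *$(h,\ell)$-lock* consists of:

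* a uniformly random secret $\kappa\in\mathbb F_2^\ell$;
* an independent uniformly random map $\varphi:[N]\to[h^3]$;
* independently for each $y\in[h^3]^k$, uniformly random words $w_{ab}(y)\in\mathbb F_2^\ell$, subject to $\sum_{a<b}w_{ab}(y)=\kappa$.

*Opening* the item $(a,b,u,v)$ reveals $\varphi(u)$, $\varphi(v)$, and every word $w_{ab}(y)$ with $y_a=\varphi(u)$ and $y_b=\varphi(v)$. If $v_1,\dots,v_k$ is a clique, opening its $s$ items $(a,b,v_a,v_b)$ determines $\kappa$. Hashing is used in a similar way in robust conditional disclosure of secrets [ABNP].

**Lemma 8.** Suppose $G$ has no $k$-clique. Consider a procedure that adaptively opens items and asks whether $\kappa$ equals a guessed string. Let $o$ and $g$ be its expected numbers of openings and guesses. Then
$$\Pr[\text{some guess is right}]\le3o/h+4g\,2^{-\ell}.$$

*Proof.* Stop the procedure at the first of four events: a right guess, guess number $2^{\ell-1}$, opening number $h$, or a *collision*. A collision means that two distinct vertices in opened items have the same hash value.

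Consider a history before stopping. For every $y$, some word $w_{ab}(y)$ is unseen. Otherwise, the unique seen vertices with hashes $y_1,\dots,y_k$ would be pairwise adjacent. Any $s-1$ of the words for $y$ are uniform and independent of $(\kappa,\varphi)$. So, given the history, $\kappa$ is uniform on the unguessed strings, and the unseen hash values are independent and uniform.

Each guess therefore succeeds with probability at most $2^{1-\ell}$, and the first event has probability at most $2^{1-\ell}g$. By Markov's inequality, the second and third have probability at most $2^{1-\ell}g$ and $o/h$. A first opening occurs with probability at most $o$. After it, a collision has probability at most $\binom{2h}2/h^3\le2/h$. Adding the four bounds proves the lemma. ∎

Locks have too many outcomes to list as scenarios. The next lemma replaces them by a sample. Entropies are in bits.

**Lemma 9.** Consider a scenario distribution with at most $N^5$ elements, each costing at least $R/N$, and at most $N$ feedback values. Suppose every budget-$R$ policy covers with probability at most $1/2$ and has transcript entropy at most $\frac14\log_2N$. Then, with probability $1-e^{-\Omega(N^2)}$, the uniform instance on $m=N^3$ independent samples has $\mathrm{OPT}\ge R/8$.

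*Proof.* There are $e^{O(N\log N)}$ possible transcripts. Call one *frequent* if a random scenario is consistent with it with probability at least $1/N$. By the Chernoff and union bounds, with the stated probability every frequent transcript keeps at least half of its probability in the sample.

Truncate any policy at budget $R$. By Markov's inequality and the entropy bound, its infrequent transcripts have total probability at most $1/4$. So its frequent transcripts without coverage have probability at least $1/4$, and sample probability at least $1/8$. The corresponding scenarios pay at least $R$. ∎

We also need an entropy estimate. Suppose a random list has $D$ symbols, of which at most $\mu$ in expectation differ from $\perp$, and each of those is described by $\beta$ bits. For every $\lambda\ge1$, its entropy is at most
$$\mu(\beta+\log_2\lambda)+2D/\lambda.\tag{7}$$
This follows from subadditivity and the binary entropy bound $H_2(x)\le x\log_2\lambda+\log_2(1+1/\lambda)$.

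### 5.2 Proof of Theorem 3(b)

**A sparse graph on items.** Make each item adjacent to itself. Join each pair of distinct items independently with probability $N^{-1/s^2}$. The items of a fixed clique are pairwise adjacent with probability at least $N^{-1/2}$.

For $t\le\log_2^2N$, the probability that some $t$ items span at least $6s^2t$ non-loop edges is at most
$$\big(k^2N^2\,t^{12s^2}N^{-6}\big)^t\le N^{-3t}.$$
Put $d=13s^2$. With probability $1-O(N^{-3})$, every set of $t\le\log_2^2N$ items contains at most $dt$ ordered adjacent pairs. Call the item graph *sparse* in this case.

**The instance.** An integer $1\le R\le\log_2N$ will be chosen below. Let $h=24d$, and let $\Lambda$ be least with $128dR\,4^{-\Lambda-1}\le1/2$. Then $2^\Lambda=O_k(\sqrt R)$.

For every item $x$ and level $j\in[\Lambda]$, take an independent $(h,3j)$-lock with secret $\kappa_j(x)$. Let $\kappa_0(x)$ be the empty string. There are two kinds of elements.

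* At each level $j\le\Lambda$, there is an element $(j,x,x',\alpha,\alpha')$ of cost $2^{-j}$ for every ordered adjacent pair $x,x'$ and all $\alpha,\alpha'\in\mathbb F_2^{3(j-1)}$. If $\alpha=\kappa_{j-1}(x)$ and $\alpha'=\kappa_{j-1}(x')$, it opens item $x'$ in the lock indexed by $(x,j)$. Otherwise it returns $\perp$.
* At level $\Lambda+1$, there are key elements $(x,\alpha)$ of cost $2^{-\Lambda-1}$, which guess that $\kappa_\Lambda(x)=\alpha$.

There are $N^4(\log N)^{O(1)}$ elements and $(\log N)^{O_k(1)}$ feedback values. So the size conditions of Lemma 9 hold.

**Completeness.** Suppose the $s$ items of a clique are pairwise adjacent. Given their secrets at level $j-1$, selecting $s^2$ elements reveals their secrets at level $j$. Thus every scenario can be covered at total cost at most $s^2$.

**Soundness.** Suppose $G$ has no $k$-clique and the item graph is sparse. Fix a budget-$R$ policy. It selects at most $R2^j$ elements of level $j$. Let $o_j$ be the expected number of these that return something other than $\perp$.

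Apply Lemma 8 to each level-$j$ lock, conditioning on all other locks. These locks receive $o_j$ openings in expectation, and at most $R2^{j+2}$ guesses. So the expected number of level-$j$ secrets guessed correctly is at most $3o_j/h+16R\,4^{-j}$.

The actual number is always at most $R2^{\Lambda+2}\le\log_2^2N$. A successful element of level $j+1\le\Lambda$ requires both of its secrets to be right, and each ordered pair has only one such element. At level $\Lambda+1$, there is one successful element per correctly guessed secret. Sparsity therefore gives
$$o_{j+1}\le o_j/8+16dR\,4^{-j}.$$
Since $o_1\le2R$, induction gives $o_j\le128dR\,4^{-j}$. In particular, the policy covers with probability at most $o_{\Lambda+1}\le1/2$.

The transcript is determined by the lists of answers at the individual levels. Pad the list for level $j$ with $\perp$ to length $R2^j$, and apply (7) with $\beta=O_k(j)$ and $\lambda=4^j$. The entropy is at most
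$$\sum_{j\ge1}\big(O_k(jR\,4^{-j})+2R\,2^{-j}\big)\le C_kR$$
for a constant $C_k\ge1$. Choose $R=\lfloor\log_2N/(4C_k)\rfloor$. By Lemma 9, the sampled instance has $\mathrm{OPT}\ge R/8=\Omega_k(\log m)$, except with probability $e^{-\Omega(N^2)}$.

**Conclusion.** Repeat the whole construction $N$ times and run an $o(\log m)$-approximation on each instance. Accept if some returned policy costs less than $R/8$. For large $N$, this decides $k$-Clique with bounded error. The exponent of the running time does not depend on $k$, which contradicts the clique hypothesis. ∎

### 5.3 Conversion to uniform decision tree

Suppose a uniform, unit-cost instance has exactly one right key element for each scenario. Make two copies of each scenario, and let the right key element return the index of the copy. Replace each element by binary tests: one asks whether its answer is $\perp$, and the others read the bits of its answer (all zero for $\perp$). This is a valid UDT instance with $2m$ hypotheses.

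A covering policy gives a decision tree whose extra cost is the total bit length of its answers other than $\perp$.

Conversely, two copies of a scenario can be separated only by a test belonging to their right key element. So any decision tree gives a covering policy of no greater cost.

### 5.4 Proof of Theorem 3(c)

Let $q\in[\log_2N,2\log_2N)$ be a power of two. Use one lock, with $h=48q$ and $2^\ell=16q^2$.

A *query* consists of an item $(a,b,u,v)$ and a vector $y\in[h^3]^k$. Its answer is $\varphi(u),\varphi(v)$, together with $w_{ab}(y)$ if $y_a=\varphi(u)$ and $y_b=\varphi(v)$. This answer has $O(\log q)$ bits and is determined by opening the item.

Give each query an independent uniform password in $[q]$. For each query and each candidate password, create an element. It returns the query's answer if the password is right, and $\perp$ otherwise. Add a key element for each possible value of $\kappa$. All costs are 1, and the size conditions of Lemma 9 hold.

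If $G$ has a clique, $s$ queries reveal its hash values, and $s$ more reveal $\kappa$. Try all passwords for each of these queries. After sampling and conversion, the UDT optimum is $O(sq+\log m)=O(sq)$.

Suppose $G$ has no $k$-clique, and let $R=tq$ with $1\le t\le q$. A password is the secret of a lock that is never opened. By Lemma 8, a budget-$R$ policy finds at most $4R/q=4t$ passwords in expectation. Applying Lemma 8 to the main lock, the policy covers with probability at most
$$12t/h+4R\,2^{-\ell}\le1/2.$$
By (7) with $\lambda=q$, its transcript entropy is $O(t\log q)$. So Lemma 9 applies for some $t=\Theta(\log N/\log\log N)$, and the UDT optimum is at least $tq/8$ with high probability.

The gap is $\Omega_k(\log m/\log\log m)$. The exponent of the reduction does not depend on $k$, so a ratio $o(\log m/\log\log m)$ would contradict the clique hypothesis. ∎

### 5.5 Proof of Theorem 3(d)

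We amplify a set cover gap by summing independent coordinates. XOR amplification was used for decision tree learning in [KST].

By [T], for every integer $g\ge1$ there is an integer $\Delta$ for which the following is NP-hard. Given sets of size at most $\Delta$ with union $X$, and an integer $B$, distinguish a cover by $B$ sets from the absence of a cover by $(g+1)B$ sets. We may assume $|X|/\Delta\le B\le|X|$. In the second case, any $gB$ sets miss at least $B\ge|X|/\Delta$ points.

Set $r=96\Delta$, $R=grB/8$ and $P=10R$. A scenario consists of $r$ independent uniform triples
$$(\beta_j,u_j,v_j)\in\{0,1\}\times X\times\mathbb Z_P.$$
There are $(2|X|P)^r$ scenarios, which is polynomial for fixed $g$.

For each coordinate $j$ and set $S$, the element $(j,S)$ returns $v_j$ if $\beta_j=1$ and $u_j\in S$, and returns $\perp$ otherwise. The key elements guess $\sum_j\beta_jv_j\in\mathbb Z_P$. All costs are 1.

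If $B$ sets cover $X$, selecting them in every coordinate reveals the key. So $\mathrm{OPT}\le rB+1$. After conversion, the UDT optimum is at most $rB+O(r\log P+\log m)\le2rB$ for large $|X|$.

In the second case, run a budget-$R$ policy while answering every key guess with $\perp$. This agrees with the real run until the first right guess. Call a coordinate *quiet* if it receives at most $gB$ selections and all of them return $\perp$.

With probability at least $0.9$, at least $r/4$ coordinates have $\beta_j=0$. At most $r/8$ coordinates receive more than $gB$ selections. So with probability at least $0.9$, there are at least $r/8$ quiet coordinates.

Condition on such a transcript. The coordinates remain independent. Each quiet coordinate has $\beta_j=1$ with probability at least $1/(2\Delta)$, and its value $v_j$ is uniform and independent of all other variables. Except with probability $e^{-r/(16\Delta)}<0.1$, some quiet coordinate has $\beta_j=1$. The key is then uniform, and one of the guesses is right with probability at most $R/P=0.1$.

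The policy therefore covers with probability at most $0.3$. Both optima are at least $R/2$, which gives a gap of at least $g/32$. Since $g$ is arbitrary, the theorem follows. ∎

## References

* [ABNP] B. Applebaum, A. Beimel, O. Nir, N. Peter. Better secret sharing via robust conditional disclosure of secrets. STOC 2020.
* [ACN] H. Al-Thani, Y. Cui, V. Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351.
* [AG] Y. Azar, I. Gamzu. Ranking with submodular valuations. SODA 2011.
* [AH] M. Adler, B. Heeringa. Approximating optimal binary decision trees. Algorithmica, 2012.
* [BGK] N. Bansal, A. Gupta, R. Krishnaswamy. A constant factor approximation algorithm for generalized min-sum set cover. SODA 2010.
* [BK] N. Bansal, S. Khot. Optimal long code test with one free bit. FOCS 2009.
* [CFLP] R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
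* [CGMT] S. Chawla, E. Gergatsouli, J. McMahan, C. Tzamos. Approximating Pandora's box with correlations. arXiv:2108.12976.
* [CPRAM] V. Chakaravarthy, V. Pandit, S. Roy, P. Awasthi, M. Mohania. Decision trees for entity identification: approximation algorithms and hardness results. ACM Trans. Algorithms, 2011.
* [DS] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
* [EKM] H. Esfandiari, A. Karbasi, V. Mirrokni. Adaptivity in adaptive submodularity. COLT 2021.
* [GLS] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
* [GNR] A. Gupta, V. Nagarajan, R. Ravi. Approximation algorithms for optimal decision trees and adaptive TSP problems. arXiv:1003.0722.
* [KMN] S. Khuller, A. Moss, J. Naor. The budgeted maximum coverage problem. Inform. Process. Lett., 1999.
* [KST] C. Koch, C. Strassle, L.-Y. Tan. Superconstant inapproximability of decision tree learning. COLT 2024.
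* [LLM] R. Li, P. Liang, S. Mussmann. A tight analysis of greedy yields subexponential time approximation for uniform decision tree. arXiv:1906.11385.
* [NKN] F. Navidi, P. Kambadur, V. Nagarajan. Adaptive submodular ranking and routing. arXiv:1606.01530.
* [SS] A. Schulz, M. Skutella. Random-based scheduling: new approximations and LP lower bounds. RANDOM 1997.
* [Sz] M. Szyfelbein. Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover. arXiv:2604.12036.
* [T] L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. STOC 2001.
* [W] L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. Combinatorica, 1982.
* [ZN] Z. Zhuo, V. Nagarajan. A simple approximation algorithm for optimal decision tree. arXiv:2505.15641.
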